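\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\enabla}{\bar{\nabla}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Constant principal curvatures in the complex hyperbolic plane]
{Real hypersurfaces with constant principal curvatures
in the complex hyperbolic plane:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In a real hyperbolic space, constancy of the principal curvatures forces a
connected hypersurface to lie in a homogeneous one. This theorem of Cartan
\cite{Ca38} raises the same question for the complex hyperbolic space $\C H^n$.
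Berndt \cite{Be89} gave an affirmative answer for Hopf hypersurfaces, that is,
for those on which the complex structure maps the normal direction to a
principal direction.

There are also homogeneous hypersurfaces in $\C H^n$ which are not Hopf. The
first was found by Lohnherr \cite{Lo98}. For $n=2$ it is the ruled minimal
hypersurface $W^3$, the union of the totally geodesic complex lines which meet a
horocycle of a totally geodesic $\R H^2\subset\C H^2$ perpendicularly. Berndt
\cite{Be98} showed that $W^3$ and its equidistant hypersurfaces are the orbits
of a closed connected group of isometries.

Berndt and D\'{\i}az-Ramos \cite{BD07} answered the question completely for
$n=2$. Their proof relies on two earlier theorems: the classification of Hopf
hypersurfaces in \cite{Be89}, and a characterization of $W^3$ by its second
fundamental form in \cite{BD06}. In between, they expand the Gau\ss\ equation in
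a principal frame, solve a polynomial system for the principal curvatures,
discard its extraneous solutions, and compute the shape operators of the
parallel hypersurfaces. D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez \cite{DD11}
later extended the non-Hopf part to all dimensions, assuming that the Hopf
vector field projects nontrivially onto exactly two principal curvature spaces.
They also conclude with parallel displacement and a rigidity theorem.

The aim of this note is a short proof of the result of \cite{BD07} which needs
no previous classification or rigidity theorem.

\begin{theorem}\label{main}
A connected real hypersurface $M\subset\C H^2$ has constant principal
curvatures if and only if it is an open part of a homogeneous hypersurface.
This happens precisely when $M$ is an open part of one of the following:
\begin{itemize}
\item[(i)] a geodesic hypersphere;
\item[(ii)] a horosphere;
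\item[(iii)] a tube around a totally geodesic $\C H^1$;
\item[(iv)] a tube around a totally geodesic $\R H^2$;
\item[(v)] a ruled minimal hypersurface $W^3$ or a hypersurface equidistant
to it.
\end{itemize}
\end{theorem}

We first show that the shape operator has a constant matrix in a frame adapted
to the complex structure. Here we keep one idea of \cite{BD07}: three
connection coefficients satisfy quadratic equations whose leading terms are
independent squares, and so take finitely many values. We read these squares
off the Ricci identity for the shape operator, as in formulas of Simons type,
and the other terms never have to be collected. In the adapted frame the
structure equations are then solved in a few lines, for Hopf and non-Hopf
hypersurfaces alike. Their solutions determine $M$ by uniqueness for ordinary
differential equations.

Adapted frames are a standard tool, see \cite{CR15,IR16}, and the shape
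operators of the examples are well known, see \cite{Be98,CR15,Mo85}. In
particular, the non-Hopf solutions below are stationary points of the system of
differential equations found by Ivey and Ryan in \cite{IR16}. None of these
results is needed in the proof.

\section{Preliminaries}

We scale the metric of $\C H^2$ so that the holomorphic sectional curvature
is $-4$. With $J$ the complex structure and $\enabla$ the Levi Civita
connection, the curvature tensor is
\[
\bar R(X,Y)Z=-\ip YZX+\ip XZY-\ip{JY}ZJX+\ip{JX}ZJY+2\ip{JX}YJZ .
\]
The holomorphic isometries act transitively on the unitary frames. Each
hypersurface in Theorem \ref{main} is an orbit of a closed connected group of
isometries. For (i)--(iv) the groups are $U(2)$, the Heisenberg group,
$S(U(1,1)\times U(1))$ and $SO^0(1,2)$, and for (v) see \cite{Be98}. Hence these
hypersurfaces are connected, closed and real analytic, and their principal
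curvatures are constant.

Let $M$ be a real hypersurface with Levi Civita connection $\nabla$, local unit
normal $\xi$ and shape operator $S=-\enabla\xi$. Put $U=-J\xi$, and let
$\D=U^\perp$ be the maximal complex subbundle of $TM$. As $\dim M=3$, an
orientation gives a parallel cross product on $TM$. We choose it so that
$JX=U\times X$ for $X\in\D$. Then $\enabla J=0$ gives
\begin{equation}\label{dU}
\nabla_XU=U\times SX .
\end{equation}
Since $\ip XU\,U\times Y-\ip YU\,U\times X=X\times Y-\ip{X\times Y}UU$, the
Codazzi equation reads
\begin{equation}\label{codazzi}
(\nabla_XS)Y-(\nabla_YS)X=3\ip{X\times Y}UU-X\times Y .
\end{equation}

An \emph{adapted frame} is a local frame $U,E,F$, where $E$ is a unit section
of $\D$ and $F=JE$. Define the $1$-form $\sigma$ by
$\sigma(X)=\ip{\nabla_XE}F$. By \eqref{dU} we have
\begin{equation}\label{frame}
\enabla_X\xi=-SX,\qquad
\enabla_XE=\sigma(X)F+\ip{SX}FU+\ip{SX}E\xi ,
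\end{equation}
and applying $J$ gives the derivatives of $U$ and $F$. Differentiating
$\sigma(X)=\ip{\enabla_XE}{JE}$ we get
$d\sigma(X,Y)=\ip{\bar R(X,Y)E}F+2\ip{J\enabla_XE}{\enabla_YE}$, that is,
\begin{equation}\label{gauss}
d\sigma(X,Y)=4\ip{X\times Y}U-2\ip{SX\times SY}U .
\end{equation}

We will use the following form of the usual uniqueness principle for moving
frames.

\begin{lemma}\label{unique}
Suppose that two real hypersurfaces carry adapted frames in which the
components of $S$ and $\sigma$ are the same constants. Then they are locally
holomorphically congruent.
\end{lemma}

\begin{proof}
After a holomorphic isometry, the hypersurfaces pass through a common point $o$
and their frames $U,E,F,\xi$ agree there. For small $(x,y,z)\in\R^3$ let $c$ be
the integral curve of $xU+yE+zF$ with $c(0)=o$. By \eqref{frame}, the curve and
the frame along it solve an ordinary differential equation on the frame bundle
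of $\C H^2$, and this equation is the same for both hypersurfaces. So $c$ is
the same for both, and the points $c(1)$ fill a neighborhood of $o$ in each of
them.
\end{proof}

\section{The Classification}

Let $M$ be a connected real hypersurface with $g$ distinct constant principal
curvatures. We work on a small connected open subset, with a positively
oriented orthonormal frame $e_1,e_2,e_3$ such that $Se_i=\lambda_ie_i$. We write
$\nabla_i=\nabla_{e_i}$. Throughout, $(i,j,k)$ is any cyclic permutation of
$(1,2,3)$, and
\[
d_k=\lambda_i-\lambda_j,\qquad b_k=\ip U{e_k},\qquad
a_k=\ip{(\nabla_kS)e_i}{e_j}.
\]
The principal curvatures being constant, for all indices $l,m$ we have
\begin{equation}\label{dS}
\ip{(\nabla_XS)e_l}{e_m}=(\lambda_l-\lambda_m)\ip{\nabla_Xe_l}{e_m}.
\end{equation}
In particular $\ip{(\nabla_XS)e_l}{e_l}=0$. The three components of
\eqref{codazzi} for $(X,Y)=(e_i,e_j)$ are therefore
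\begin{equation}\label{comp}
\ip{(\nabla_iS)e_i}{e_j}=3b_ib_k,\qquad
\ip{(\nabla_jS)e_i}{e_j}=-3b_jb_k,\qquad
a_i-a_j=3b_k^2-1 .
\end{equation}

\begin{lemma}\label{two}
If $g\le2$, then $U$ is principal.
\end{lemma}

\begin{proof}
We have $\lambda_i=\lambda_j$ for some $(i,j,k)$, so $b_ib_k=b_jb_k=0$ by
\eqref{dS} and \eqref{comp}. Thus at each point $U=\pm e_k$ or
$U\in\R e_i\oplus\R e_j$.
\end{proof}

\begin{proposition}\label{three}
If $g=3$, then $b_1,b_2,b_3$ are constant and $b_1b_2b_3=0$.
\end{proposition}

\begin{proof}
Let $L$ be the real vector space of functions spanned by $1,a_1,a_2,a_3$, and
write $\equiv$ for equality modulo $L$. By \eqref{comp}, $L$ contains
$b_1^2,b_2^2,b_3^2$. Put $y_k=a_i/d_i+a_j/d_j$. Since $y_i+y_j-y_k=2a_k/d_k$,
the functions $1,y_1,y_2,y_3$ also span $L$. We show that $y_k^2\in L$ by
computing $h_{ij}-h_{ji}$ in two ways, where
\[
h_{lm}=\ip{(\nabla^2_{m,m}S)e_l}{e_l}
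\]
and $\nabla^2_{l,m}=\nabla_l\nabla_m-\nabla_{\nabla_le_m}$.

First, differentiating the identity $\ip{(\nabla_XS)e_l}{e_l}=0$ and using
\eqref{dS}, we get
\[
h_{lm}=-2\ip{(\nabla_mS)e_l}{\nabla_me_l}
=-2\sum_{n\ne l}\frac{\ip{(\nabla_mS)e_l}{e_n}^2}{\lambda_l-\lambda_n}.
\]
By \eqref{comp} this means that
\[
h_{ij}=\frac{2a_j^2}{d_j}-\frac{18b_j^2b_k^2}{d_k},\qquad
h_{ji}=-\frac{2a_i^2}{d_i}+\frac{18b_i^2b_k^2}{d_k}.
\]
Now $9b_k^2(b_i^2+b_j^2)=3b_k^2(3-3b_k^2)\equiv-(a_i-a_j)^2$ and
$d_i+d_j+d_k=0$. Hence
\[
h_{ij}-h_{ji}\equiv
2\left(\frac{a_i^2}{d_i}+\frac{a_j^2}{d_j}+\frac{(a_i-a_j)^2}{d_k}\right)
=-\frac{2d_id_j}{d_k}\,y_k^2 .
\]

Second, the covariant derivative of \eqref{codazzi} gives
\[
(\nabla^2_{l,i}S)e_j-(\nabla^2_{l,j}S)e_i
=3\ip{e_k}{\nabla_lU}U+3b_k\nabla_lU,
\]
where $\nabla_lU=\lambda_l\,U\times e_l$. The $e_i$-component for $l=j$ and the
$e_j$-component for $l=i$ are
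\begin{align*}
\ip{(\nabla^2_{j,i}S)e_i}{e_j}-h_{ij}&=3\lambda_j(b_i^2-b_k^2)\equiv0,\\
h_{ji}-\ip{(\nabla^2_{i,j}S)e_i}{e_j}&=3\lambda_i(b_k^2-b_j^2)\equiv0 .
\end{align*}
By the Gau\ss\ equation, the plane spanned by $e_i,e_j$ has sectional curvature
$K=\lambda_i\lambda_j-1-3b_k^2\in L$. So the Ricci identity yields
\[
h_{ij}-h_{ji}\equiv\ip{(\nabla^2_{j,i}S-\nabla^2_{i,j}S)e_i}{e_j}=d_kK\equiv0 .
\]

Thus $y_k^2\in L$ for each $k$. By induction on the degree, every polynomial in
$y_1,y_2,y_3$ is then a real linear combination of the eight squarefree
monomials. For $f\in L$, the functions $1,f,\dots,f^8$ are therefore linearly
dependent. So $f$ takes only finitely many values, and is constant by
continuity. In particular the $b_k$ are constant. Finally, by \eqref{dU},
\eqref{dS} and \eqref{comp},
\[
0=e_1(b_1)=b_2\ip{\nabla_1e_1}{e_2}+b_3\ip{\nabla_1e_1}{e_3}
=3b_1b_2b_3\left(\frac1{d_3}+\frac1{d_2}\right)
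=-\frac{3d_1}{d_2d_3}\,b_1b_2b_3 .\qedhere
\]
\end{proof}

\begin{corollary}\label{constant}
Near each point of $M$ there are an adapted frame and constants
$\alpha,\beta,\gamma,\lambda$ such that
\begin{equation}\label{shape}
SU=\alpha U+\beta E,\qquad SE=\beta U+\gamma E,\qquad SF=\lambda F .
\end{equation}
\end{corollary}

\begin{proof}
If $g\le2$, then $SU=\alpha U$ with $\alpha$ constant by continuity. So $S$
preserves $\D$ and has constant eigenvalues there, and we take for $E$ a unit
principal section of $\D$. If $g=3$, we may assume that $b_3=0$, and we take
$E=b_1e_2-b_2e_1$ and $F=e_3$.
\end{proof}

We now determine these constants, together with $p=\sigma(U)$, $q=\sigma(E)$
and $s=\sigma(F)$.

\begin{proposition}\label{table}
The normal $\xi$ and the frame in \eqref{shape} can be chosen so that $s=0$ and
one of the following rows applies, where $\mu=\sqrt{1-\lambda^2}$ in the last
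row:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccccc}
\text{type}&\text{range}&\alpha&\beta&\gamma&p&q\\ \hline
\mathrm{I}&\lambda>0&\lambda+1/\lambda&0&\lambda&2/\lambda-\lambda&0\\
\mathrm{II}&0<\lambda<1&4/(\lambda+1/\lambda)&0&1/\lambda&\alpha/2&0\\
\mathrm{III}&0\le\lambda<1&3\lambda-\lambda^3&\mu^3&\lambda^3&\lambda^3&3\mu-\mu^3
\end{array}
\]
\end{proposition}

\begin{proof}
Choose the signs of $\xi$ and $E$ so that $\lambda\ge0$ and $\beta\ge0$.
From \eqref{frame} we have
\[
\begin{array}{lll}
\nabla_UU=\beta F,&\nabla_UE=pF,&\nabla_UF=-\beta U-pE,\\[.5ex]
\nabla_EU=\gamma F,&\nabla_EE=qF,&\nabla_EF=-\gamma U-qE,\\[.5ex]
\nabla_FU=-\lambda E,\qquad&\nabla_FE=\lambda U+sF,\qquad&\nabla_FF=-sE .
\end{array}
\]
Thus $[E,F]=-(\gamma+\lambda)U-qE-sF$ and $[F,U]=\beta U+(p-\lambda)E$. The
left-hand side of \eqref{codazzi} is $\nabla_X(SY)-\nabla_Y(SX)-S[X,Y]$. For
$(X,Y)=(E,F)$ and $(X,Y)=(F,U)$, the $U$- and $E$-components of \eqref{codazzi}
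are
\begin{align}
\alpha(\gamma+\lambda)-2\gamma\lambda+\beta q&=2,\label{c1}\\
(\gamma-\lambda)q+\beta(\gamma+2\lambda)&=0,\label{c2}\\
\beta(3\lambda-\alpha-p)&=0,\label{c3}\\
(\lambda-\gamma)p+\lambda(\gamma-\alpha)-\beta^2&=-1,\label{c4}
\end{align}
and the $F$-components are $(\lambda-\gamma)s=\beta s=0$.

Suppose first that $\beta=0$ and $\gamma=\lambda$. Then \eqref{c1} says that
$\alpha\lambda=1+\lambda^2$, so $\lambda>0$. For $\eta=\ip\cdot U$, equation
\eqref{dU} gives $d\eta(X,Y)=2\lambda\ip{X\times Y}U$. By \eqref{gauss}, the
form $(2/\lambda-\lambda)\eta-\sigma$ is closed, and so is locally equal to some
$d\theta$. Replacing $E$ by $\cos\theta\,E+\sin\theta\,F$ preserves
\eqref{shape} and adds $d\theta$ to $\sigma$. This gives type I.

In all other cases $s=0$, and $p,q$ are constant: use \eqref{c3} and \eqref{c1}
if $\beta\ne0$, and \eqref{c4} and \eqref{c2} if $\gamma\ne\lambda$. So
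$d\sigma(X,Y)=-\sigma([X,Y])$ on the frame fields, and \eqref{gauss} for the
same two pairs becomes
\begin{align}
(\gamma+\lambda)p+q^2&=4-2\gamma\lambda,\label{g1}\\
(p-\lambda)q+\beta(p+2\lambda)&=0.\label{g2}
\end{align}

Let $\beta=0$ and $\gamma\ne\lambda$. Then $q=0$ by \eqref{c2}, and
$p=\alpha/2$ by \eqref{c1} and \eqref{c4}. Comparing \eqref{c1} with \eqref{g1}
gives $\gamma\lambda=1$ and $\alpha(\gamma+\lambda)=4$. Replacing $(E,F)$ by
$(F,-E)$ if necessary, we have $\lambda<\gamma$. This gives type II.

Finally, let $\beta>0$, so that $\alpha=3\lambda-p$. Subtracting \eqref{c2}
from \eqref{g2} we obtain
\[
(p-\gamma)(q+\beta)=0 .
\]
If $q=-\beta$, then $\lambda=0$ by \eqref{c2}, and \eqref{c1} and \eqref{c4}
say that $\alpha\gamma-\beta^2$ equals both $2$ and $-1$. Hence $p=\gamma$, and
\eqref{c1} and \eqref{c4} become
\[
\beta q=2+\gamma^2-3\lambda^2,\qquad
\beta^2=1-\gamma^2+3\gamma\lambda-3\lambda^2 .
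\]
With these values, $\beta$ times \eqref{c2} reads $3(\gamma-\lambda^3)=0$. It
follows that $\beta^2=(1-\lambda^2)^3$, so $\lambda<1$, and that
$\beta q=3\mu^4-\mu^6$. This gives type III.
\end{proof}

By Lemma \ref{unique}, the type and the number $\lambda$ determine $M$ locally
up to holomorphic congruence. Both can be read off from the principal vectors
lying in $\D$. In type I every vector of $\D$ is principal, with curvature
$\lambda$. In type II there are two principal directions in $\D$, with
curvatures $\lambda$ and $1/\lambda$. In type III the only one is $\R F$, with
curvature $\lambda$.

It remains to see that the hypersurfaces (i)--(v), to which Proposition
\ref{table} applies, realize every type with every admissible $\lambda$. Let
$\nu$ be a unit normal vector of a submanifold $P$, let $w\ne0$ be orthogonal
to $\nu$ and $J\nu$, and let $w(r)$ be its parallel translate along the geodesic
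with initial vector $\nu$. Along this geodesic, $f(r)w(r)$ is a Jacobi field
exactly when $f''=f$. Hence $w(r)$ is a principal vector in $\D$ for the tube
of radius $r$ around $P$. With respect to the normal pointing to $P$, its
curvature is $\coth r$ if $w$ is normal to $P$, and $\tanh r$ if $w$ is tangent
to $P$ and $S_\nu w=0$.

So geodesic hyperspheres have type I with $\lambda=\coth r$, and tubes around
$\C H^1$ have type I with $\lambda=\tanh r$. Horospheres, which correspond to
$f=e^r$, have type I with $\lambda=1$. For $P=\R H^2$ we can take $w$ tangent to
$P$, and then $Jw$ is normal. The tubes therefore have type II with
$\lambda=\tanh r$.

On $W^3$ the bundle $\D$ is tangent to the totally geodesic rulings, so
$\gamma=\lambda=0$. Thus $W^3$ has type III, with $\beta=1$ and $SF=0$. Taking
$w=F$, we see that an equidistant hypersurface at distance $r$ has a principal
vector in $\D$ with curvature $\tanh r$. By Proposition \ref{table}, the length
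$\beta$ of the $\D$-component of $SU$ on this hypersurface is either $0$ or
$\cosh^{-3}r$. Since $\beta$ is continuous in $r$ and equals $1$ at $r=0$, it
never vanishes. So these hypersurfaces have type III with $\lambda=\tanh r$,
$r\ge0$.

All entries of the table are now accounted for. Hence every point of $M$ has a
neighborhood which is an open part of one of the hypersurfaces (i)--(v). Two
connected closed real analytic hypersurfaces with a nonempty open part in common
coincide. As $M$ is connected, all of $M$ therefore lies in a single one of
them. Conversely, the hypersurfaces (i)--(v) are homogeneous, and any
homogeneous hypersurface has constant principal curvatures. Theorem \ref{main}
is proved.

\end{document}
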